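\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[One Exchange at a Time]{Interdistrict School Choice: One Exchange at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hafalir, Kojima, and Yenmez show that top trading cycles attains any M-convex policy goal met by the initial matching, together with constrained efficiency, individual rationality, and strategy-proofness. We give a short proof from the definitions. It rests on one observation: a single exchange leaves the arrows to all other students in place. We also give a short proof of their characterization of diversity under deferred acceptance.
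\end{abstract}

\maketitle

\section{Introduction}

When students may enroll outside their home districts, policymakers want to respect families' preferences while controlling the size and composition of each district. \citet{HKY18}, henceforth HKY, identify conditions under which both aims can be met. Their general positive result (their Theorem 5) concerns policy goals that are \emph{M-convex} and hold at the initial matching. For such a goal, a top trading cycles mechanism (TTC) attains the goal and is constrained efficient, individually rational, and strategy-proof. Their proof is a reduction to a theorem of \citet{STY18}, which supplies all four properties.

In this paper, we prove the theorem directly, for the same mechanism and under the same hypotheses. There are two obstacles. First, TTC tests each exchange separately against the policy goal, but then carries out many of them together. Second, trades change which exchanges are allowed, so a student who waits might lose an option and might therefore gain by misreporting.

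We remove both obstacles at once by studying a single arrow of the algorithm in place of a cycle. If the exchange represented by one arrow is carried out, every arrow that points to another student stays where it was (Lemma \ref{lem:one}). Applied to arrows on the cycles, this shows that the policy goal is maintained. Applied to arrows off the cycles, it shows that waiting is safe. The lemma takes two applications of the definition of M-convexity, and efficiency takes a third. No outside result is used.

HKY designate one other theorem as a main result: a characterization of when deferred acceptance keeps the compositions of districts close to each other (their Theorem 3). We prove it as well. Its hard step is to make one district's enrollment of a type maximal while another's is minimal. We obtain this by splitting the difference of two flows into cycles and keeping some of them.

\subsection*{Related Literature}
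TTC is due to Gale \citep{SS74}. Its extension to M-convex constraints, including the use of a common priority list, is due to \citet{STY18}; see also the journal version, \citet{STYYZ23}. \citet{HKY22} extend the result to distributional objectives and unmatched students, and \citet{IK25} treat generalized matroids by a reduction to the same mechanism.

The closest argument to ours, and the simplest earlier one that we know, is that of \citet{K26}.\footnote{We have not compared our proofs line by line with those of Suzuki and coauthors, or with those in the later papers of HKY.} He works with matroids and allows indifferences, which we do not. He shows that the residual market is a matroid and uses rank, closure, and fundamental circuits to locate each arrow in a chain of flats. This yields a simultaneous exchange property and a counting inequality (his Lemmas 1 and 2). From them he derives the feasibility of a cycle and, by a further counting argument, the persistence of other arrows (his Proposition 1 and Lemma 3). Thus persistence after a whole cycle is known. Our contribution is to prove it after a single exchange, where it follows straight from the exchange axiom and makes feasibility a consequence. For strict preferences, this replaces all four of those statements. It needs no matroid theory and applies directly to schools with many seats. The calculation is an analogue of the familiar rule for updating a matrix after one pivot.

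Our remaining ingredients are standard. The induction for efficiency and the path argument for strategy-proofness are the usual ones for TTC \citep{R82,AS99,AS03}. The facts about deferred acceptance follow \citet{HM05}, \citet{AS13}, and \citet{HK15}. For diversity, the flow formulation and the idea of adjusting along a cycle are already in HKY, whose Lemma 4 chooses a closest matching and builds a cycle by a procedure with several cases. We use the textbook decomposition of a circulation instead \citep[Chapter 3]{AMO93}.

Section \ref{sec:model} sets up the model. Sections \ref{sec:ttc} and \ref{sec:da} state the two theorems and explain the arguments, and Section \ref{sec:conclusion} concludes. Complete proofs are in the Appendix.

\section{Model}\label{sec:model}

We work in the model of HKY.

\subsection{Preliminary Definitions}
The sets $\cS$, $\cC$, $\cD$, and $\cT$ of students, schools, districts, and types are finite. School $c$ lies in district $d(c)$ and has $q_c$ seats. Student $s$ has a home district, a type $\tau(s)$, and a strict preference $P_s$ over schools; being unmatched is her worst outcome. There are $k_d$ students from district $d$ and $k^t$ students of type $t$.

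A \df{contract} $(s,c)$ places student $s$ at school $c$, and a \df{matching} $X$ is a set of contracts. We write $X_s$ and $X_d$ for the contracts in $X$ that involve student $s$ and the schools of district $d$, respectively. A matching is \df{feasible for students} if no student has two contracts. It is \df{feasible} if, in addition, no school exceeds its capacity. A feasible \df{initial matching} $\tilde X$ gives every student an \df{initial school}.

\subsection{Policy Goals and Mechanisms}
A \df{distribution} is a vector $\xi=(\xi_c^t)\in\mathbb Z_+^{\cC\times\cT}$, and $\xi_d^t\equiv\sum_{c:d(c)=d}\xi_c^t$. The distribution $\xi(X)$ counts the students of each type at each school under $X$. A \df{policy goal} is a set $\Xi$ of distributions, and $X$ \df{satisfies} it if $\xi(X)\in\Xi$. Let
\[
\Xi^0\equiv\Big\{\xi \;\Big|\; \sum_{c,t}\xi_c^t=|\cS| \text{ and } \sum_t\xi_c^t\le q_c\text{ for all }c\Big\}.
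\]

A feasible matching is \df{individually rational} if no student prefers her initial school to her outcome. It is \df{constrained efficient} if it satisfies $\Xi$ and no other feasible matching that satisfies $\Xi$ is weakly preferred by every student. A \df{mechanism} maps preference profiles to feasible matchings, and it has a property of matchings if its outcome always does. It is \df{strategy-proof} if, whatever the others report, no student gains by misreporting.

\section{Achieving M-convex Policy Goals with Efficient Outcomes}\label{sec:ttc}

A \df{pair} is an element of $\cC\times\cT$. We write $\xi_a$ for the entry of $\xi$ at pair $a$, and we identify each pair with its unit vector. Thus $\xi+a-b$ is obtained from $\xi$ by adding a student at $a$ and deleting one at $b$. Fix a policy goal $\Xi$ and let $\Xi^*\equiv\Xi\cap\Xi^0$.

\begin{definition}[\citealp{M03}]
The set $\Xi^*$ is \df{M-convex} if, for all $\eta,\zeta\in\Xi^*$ and every pair $a$ with $\eta_a>\zeta_a$, some pair $b$ satisfies
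\[
\eta_b<\zeta_b,\qquad \eta-a+b\in\Xi^*,\qquad \zeta+a-b\in\Xi^*.
\]
We call such a pair $b$ a \df{partner} of $a$ for $(\eta,\zeta)$.
\end{definition}

The \df{initial pair} $e_s$ of student $s$ consists of her initial school and her type. She ranks the pairs of her own type according to $P_s$ and puts all other pairs somewhere below $e_s$. Fix a linear order $\succ$ on students, the \df{master list}. Each pair $a$ gives priority to the students with $e_s=a$ over all others, and follows $\succ$ within each of these two groups.

Given a distribution $\xi$ and a set $U$ of students, call $u\in U$ \df{permissible} to $a$ if $\xi+a-e_u\in\Xi^*$.\footnote{HKY write $\Xi$ in this definition, but their proof works with $\Xi\cap\Xi^0$ and their worked example checks capacities, as any feasible mechanism must. If $\Xi$ already imposes the capacities, the two tests coincide.} Pair $a$ \df{selects} $s$ at $(\xi,U)$ if $s$ has the highest priority at $a$ among the permissible members of $U$.

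\medskip
\noindent\textbf{Top Trading Cycles Algorithm}
\begin{description}
\item[Step $n\ge1$] Let $U^n$ be the set of students not yet assigned. Let $\xi^n$ count them at their initial pairs and all other students at their assigned pairs. Stop if $U^n$ is empty. Otherwise, permanently remove every pair that selects nobody at $(\xi^n,U^n)$. Each remaining pair points to the student it selects, and each student in $U^n$ points to her favorite remaining pair. Every student on a cycle is assigned the pair she points to and leaves.
\end{description}
TTC matches each student with the school of her assigned pair.

\begin{theorem}[HKY, Theorem 5]\label{thm:ttc}
Let $\xi(\tilde X)\in\Xi$, and let $\Xi\cap\Xi^0$ be M-convex. Then TTC satisfies $\Xi$ and is constrained efficient, individually rational, and strategy-proof.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:one}
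Let $\Xi^*$ be M-convex and $\xi\in\Xi^*$. Suppose that, at $(\xi,U)$, pair $a$ selects $s$ and pair $a'$ selects $s'\ne s$. Then $a'$ also selects $s'$ at $(\xi+a-e_s,\;U\setminus\{s\})$.
\end{lemma}

To see how the lemma is used, note that a cycle adds one student at each of its pairs and deletes one at the initial pair of each of its students. We may group these changes as we like. We group each pair with the student \emph{it points to}, although it is assigned to the student who points to it. The cycle then becomes a list of permissible exchanges, and the lemma lets us perform them one after another. The intermediate distributions are only an accounting device and need not come from matchings.

The next example shows the role of the master list.

\begin{example}
There are one type, four schools with one seat each, and two students $s_1\succ s_2$, initially at $c_1$ and $c_2$. The policy goal forbids filling both $c_3$ and $c_4$, and $\Xi^*$ is M-convex. Student $s_1$ likes $c_3$ best and $s_2$ likes $c_4$ best. At first, both students are permissible to both empty schools. If $c_3$ could point to $s_1$ while $c_4$ pointed to $s_2$, the two cycles would together violate the goal. Under the master list, both schools point to $s_1$. She takes $c_3$, and $c_4$ is then removed. The arrow from $c_2$ to $s_2$ is unaffected. \qed
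\end{example}

\section{Achieving Diversity with Stable Outcomes}\label{sec:da}

In this section, each district $d$ has $k_d>0$ and an \df{admissions rule} $Ch_d$, with $Ch_d(X)=Ch_d(X_d)\subseteq X_d$. We retain the standing assumptions of HKY. The set $Ch_d(X)$ is always feasible. Moreover, $Ch_d$ has a \df{completion}, an admissions rule $Ch'_d$ that equals $Ch_d$ at $X$ whenever $Ch'_d(X)$ is feasible for students, such that for all $Y\subseteq Z$,
\begin{equation}\label{eq:sub}
Ch'_d(Z)\cap Y\subseteq Ch'_d(Y)\qquad\text{and}\qquad |Ch'_d(Y)|\le|Ch'_d(Z)|.
\end{equation}
These two conditions are substitutability and the law of aggregate demand. The mechanism, SPDA, is that of \citet{GS62}.

\medskip
\noindent\textbf{Student-Proposing Deferred Acceptance Algorithm}
\begin{description}
\item[Step $n\ge1$] Each student with no contract on hold proposes her best contract not yet rejected, if there is one. Each district applies its rule to its held and newly proposed contracts, holds those chosen, and rejects the others. If nothing is rejected, the held contracts are the outcome.
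\end{description}

Fix ceilings $q_c^t\in\mathbb Z_+$. Consider the following conditions, of which the first three are imposed for every $d$ and every $X$ that is feasible for students.
\begin{itemize}
\item \df{School-level type-specific ceilings}: $Ch_d(X)$ has at most $q_c^t$ type-$t$ students at $c$, for all $c$ and $t$.
\item \df{Rationing}: $|Ch_d(X)|\le k_d$.
\item \df{Weak acceptance}: if $(s,c)\in X_d\setminus Ch_d(X)$, then $Ch_d(X)$ has $q_c$ students at $c$, or at least $k_d$ students, or at least $q_c^{\tau(s)}$ students of type $\tau(s)$ at $c$.
\item \df{Accommodation of unmatched students}: if $s$ is unmatched in a feasible matching $X$, then some contract $x=(s,c)$ belongs to $Ch_{d(c)}(X\cup\{x\})$.
\end{itemize}

A distribution $\xi$ is \df{legitimate} if, for all $c$, $d$, and $t$,
\begin{equation}\label{eq:leg}
\sum_{t'}\xi_d^{t'}=k_d,\qquad \sum_{c'}\xi_{c'}^t=k^t,\qquad \sum_{t'}\xi_c^{t'}\le q_c,\qquad 0\le\xi_c^t\le q_c^t.
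\end{equation}
The \df{implied floor} $\hat p_d^t$ and \df{implied ceiling} $\hat q_d^t$ are the minimum and maximum of $\xi_d^t$ over the real solutions of \eqref{eq:leg}. A mechanism satisfies the \df{$\alpha$-diversity policy} if, in all its outcomes, the shares of any type in any two districts differ by at most $\alpha$.

\begin{theorem}[HKY, Theorem 3]\label{thm:div}
Under the four conditions above, SPDA satisfies the $\alpha$-diversity policy if, and only if, $\hat q_d^t/k_d-\hat p_{d'}^t/k_{d'}\le\alpha$ for all $t$ and all $d\ne d'$.
\end{theorem}

The intuition is as follows. The distributions that SPDA can produce are exactly the legitimate ones, so the issue is whether $\hat q_d^t$ and $\hat p_{d'}^t$ can be attained together. A distribution attaining the floor differs from one attaining the ceiling by a sum of cycles, each of which raises type-$t$ enrollment at no more than one school. Starting from the first distribution, we use only the cycles that raise it at a school in $d$. This reaches the ceiling in $d$ without leaving the floor in $d'$.

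\section{Conclusion}\label{sec:conclusion}

Under an M-convex policy goal, TTC maintains the goal and gives students the right incentives for one common reason: an exchange with one student does not disturb the arrows to the others. This fact uses the exchange axiom only for distributions that differ by moving at most two students. Distributions farther apart enter only once, in the proof of efficiency.

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1999)]{AS99}
Abdulkadiro\u{g}lu, A., and T. S\"onmez (1999). House allocation with existing tenants. \emph{Journal of Economic Theory} 88, 233--260.

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(2003)]{AS03}
Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93, 729--747.

\bibitem[Ahuja et al.(1993)]{AMO93}
Ahuja, R. K., T. L. Magnanti, and J. B. Orlin (1993). \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall.

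\bibitem[Ayg\"un and S\"onmez(2013)]{AS13}
Ayg\"un, O., and T. S\"onmez (2013). Matching with contracts: Comment. \emph{American Economic Review} 103, 2050--2051.

\bibitem[Gale and Shapley(1962)]{GS62}
Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

\bibitem[Hafalir, Kojima, and Yenmez(2018)]{HKY18}
Hafalir, I. E., F. Kojima, and M. B. Yenmez (2018). Interdistrict school choice: A theory of student assignment. arXiv:1812.11297. Our numbering refers to this version; a revision appeared in \emph{Journal of Economic Theory} 201 (2022).

\bibitem[Hafalir, Kojima, and Yenmez(2022)]{HKY22}
Hafalir, I. E., F. Kojima, and M. B. Yenmez (2022). Efficient market design with distributional objectives. arXiv:2301.00232.

\bibitem[Hatfield and Kominers(2015)]{HK15}
Hatfield, J. W., and S. D. Kominers (2015). Hidden substitutes. Working paper.

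\bibitem[Hatfield and Milgrom(2005)]{HM05}
Hatfield, J. W., and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95, 913--935.

\bibitem[Imamura and Kawase(2025)]{IK25}
Imamura, K., and Y. Kawase (2025). Efficient and strategy-proof mechanism under general constraints. \emph{Theoretical Economics} 20, 481--509.

\bibitem[Kawase(2026)]{K26}
Kawase, Y. (2026). Top trading cycles with indifferences under matroid constraints. arXiv:2609.32337.

\bibitem[Murota(2003)]{M03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

\bibitem[Roth(1982)]{R82}
Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \emph{Economics Letters} 9, 127--132.

\bibitem[Shapley and Scarf(1974)]{SS74}
Shapley, L., and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.

\bibitem[Suzuki et al.(2018)]{STY18}
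Suzuki, T., A. Tamura, and M. Yokoo (2018). Efficient allocation mechanism with endowments and distributional constraints. \emph{Proceedings of AAMAS 2018}.

\bibitem[Suzuki et al.(2023)]{STYYZ23}
Suzuki, T., A. Tamura, K. Yahiro, M. Yokoo, and Y. Zhang (2023). Strategyproof allocation mechanisms with endowments and M-convex distributional constraints. \emph{Artificial Intelligence} 315, 103825.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $\xi'\equiv\xi+a-e_s$, which is in $\Xi^*$ because $s$ is permissible to $a$.

At any distribution in $\Xi^*$, a student is permissible to her own initial pair. So if $a$ is the initial pair of a member of $U$, then $a=e_s$ and $\xi'=\xi$, and the claim is immediate. If $a'$ is the initial pair of a member of $U$, then $s'$ is the first such member on the master list, and $a'$ still selects her.

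Assume that neither case occurs. Then $a$ and $a'$ both rank $U$ by $\succ$, and $a\ne a'$ because they select different students.

\smallskip
\emph{Student $s'$ is permissible to $a'$ at $\xi'$.} Take a partner of $a$ for $(\xi+a-e_s,\ \xi+a'-e_{s'})$. It must be $a'$ or $e_s$. If it were $a'$, then $\xi+a'-e_s$ and $\xi+a-e_{s'}$ would be in $\Xi^*$. Both students would then be permissible to both pairs at $\xi$, giving $s'\succ s$ and $s\succ s'$. So the partner is $e_s$, which yields $\xi'+a'-e_{s'}\in\Xi^*$.

\smallskip
\emph{If $u\in U\setminus\{s\}$ is permissible to $a'$ at $\xi'$, then $s'\succeq u$.} Take a partner of $a$ for $(\xi+a-e_s+a'-e_u,\ \xi)$. It must be $e_s$ or $e_u$. If it is $e_s$, then $\xi+a'-e_u\in\Xi^*$, so $s'\succeq u$. If it is $e_u$, then $\xi+a'-e_s$ and $\xi+a-e_u$ are in $\Xi^*$, so $s'\succeq s\succeq u$.
\end{proof}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:ttc}]
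\textbf{Policy goal and individual rationality.}
We have $\xi^1=\xi(\tilde X)\in\Xi^*$. Suppose that $\xi^1,\dots,\xi^n\in\Xi^*$ and $U^n\neq\emptyset$. Each $s\in U^n$ has been permissible to $e_s$ at every step, so $e_s$ remains. Hence she points to a pair of her own type that she weakly prefers to $e_s$. Every vertex has exactly one outgoing arrow, so cycles exist and are disjoint.

Let $a_1\to s_1,\dots,a_k\to s_k$ be the arrows from pairs to students on these cycles. The students $s_i$ are distinct, and
\[
\xi^{n+1}=\xi^n+\sum_{i=1}^k(a_i-e_{s_i}),\qquad U^{n+1}=U^n\setminus\{s_1,\dots,s_k\}.
\]
Make these $k$ changes one at a time. By Lemma \ref{lem:one}, $a_i$ still selects $s_i$ when its turn comes, so each change keeps the distribution in $\Xi^*$. Thus $\xi^{n+1}\in\Xi^*$. The same applications of the lemma show that
\begin{equation}\label{eq:persist}
\text{a pair that points to $u\in U^{n+1}$ at Step $n$ also points to $u$ at Step $n+1$.}
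\end{equation}
Some student leaves at each step, so the algorithm ends. Its outcome $X$ is individually rational. Since everyone receives a pair of her own type, $\xi(X)$ is the final distribution, which lies in $\Xi^*$. Hence $X$ is feasible and satisfies $\Xi$.

\smallskip
\noindent\textbf{Constrained efficiency.}
Suppose that a feasible matching $Y\ne X$ satisfies $\Xi$ and is weakly preferred by every student. Then everyone is matched in $Y$, so $\eta\equiv\xi(Y)\in\Xi^*$. Among the students with $Y_s\ne X_s$, let $s$ be one who leaves earliest, and let $a$ be her pair under $Y$. She prefers $a$ to her assignment, so $a$ was removed at some Step $m$ with $s\in U^m$.

Let $\zeta$ count the assignments made before Step $m$. The matching $Y$ shares these assignments, so
\[
\eta\ge\zeta+a,\qquad\text{while}\qquad \xi^m=\zeta+\sum_{u\in U^m}e_u.
\]
Since $a$ is removed, it is not the initial pair of any member of $U^m$. Thus $\eta_a>\zeta_a=\xi^m_a$. A partner $b$ of $a$ for $(\eta,\xi^m)$ satisfies $\xi^m_b>\eta_b\ge\zeta_b$, so $b=e_u$ for some $u\in U^m$. It also satisfies $\xi^m+a-b\in\Xi^*$. Hence $u$ is permissible to $a$ at Step $m$, contradicting the removal of $a$.

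\smallskip
\noindent\textbf{Strategy-proofness.}
Fix the reports of everyone but $s$. Suppose that she leaves at Step $n$ when truthful, and leaves at Step $m$ with pair $a$ after some misreport. It suffices to show that $a$ remains when she points at Step $n$ of the truthful run, since she then receives her favorite remaining pair.

A cycle that avoids $s$ does not depend on her arrow. By induction, the two runs therefore have the same graph, apart from that arrow, at every step through $\min\{m,n\}$. If $n\le m$, then $a$ remains at Step $n$ of the misreporting run, and hence of the truthful run.

If $m<n$, her cycle in the misreporting run gives a path from $a$ to $s$ at Step $m$ of the truthful run. Such a path survives any step at which $s$ does not leave. Indeed, none of its vertices is on a cycle, because that cycle would contain $s$. So its students stay, its pairs keep their arrows by \eqref{eq:persist}, and its students other than $s$ keep theirs because their favorite pairs remain. The path, and with it $a$, is therefore present at Step $n$.
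\end{proof}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:div}]
\textbf{Every SPDA outcome has a legitimate distribution.}
Let $X$ be an outcome. During the algorithm, districts consider only sets that are feasible for students, and on such sets $Ch_d=Ch'_d$. By \eqref{eq:sub},
\begin{equation}\label{eq:irc}
Ch'_d(Z)\subseteq Y\subseteq Z\quad\Longrightarrow\quad Ch'_d(Y)=Ch'_d(Z).
\end{equation}
After each step, $d$ holds $Ch'_d(Z)$, where $Z$ is the set of all proposals it has received. This follows by induction: substitutability places $Ch'_d(Z)$ inside the set $Y$ of previously held and new contracts, so \eqref{eq:irc} applies.

A student unmatched in $X$ has proposed each of her contracts $x$. For the district $d$ of $x$, \eqref{eq:irc} then gives $Ch_d(X_d\cup\{x\})=X_d$, contrary to accommodation. So all $\sum_dk_d$ students are matched, and rationing forces $|X_d|=k_d$ for every $d$. Feasibility and the ceilings give the inequalities in \eqref{eq:leg}.

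\smallskip
\noindent\textbf{Every legitimate distribution arises.}
Given a legitimate $\xi$, assign the $k^t$ students of each type $t$ to schools according to $\xi$, and let everyone rank her assigned school first. If a contract were rejected at Step 1, the chosen set would fall strictly below all three bounds in the definition of weak acceptance. So SPDA returns this assignment.

\smallskip
\noindent\textbf{The two extremes are attained together.}
Form a network with an edge $t\to c$ of capacity $q_c^t$ for each type and school, and an edge $c\to d(c)$ of capacity $q_c$ for each school. Type $t$ supplies $k^t$ units and district $d$ demands $k_d$ units. The real solutions of \eqref{eq:leg} correspond to the feasible flows, and the first part shows that one exists. Like HKY, we use the integrality theorem: in a feasible network with finite integer capacities and integer supplies and demands, every linear objective is optimized by an integer flow \citep[Chapter 9]{AMO93}. Thus, given $t$ and $d\ne d'$, there are legitimate $\xi$ and $\eta$ with $\xi_{d'}^t=\hat p_{d'}^t$ and $\eta_d^t=\hat q_d^t$.

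On each edge, draw one forward arc for each unit by which the flow of $\eta$ exceeds that of $\xi$, and one backward arc for each unit by which it falls short. In-degree equals out-degree at every vertex, so the arcs can be partitioned into directed cycles without repeated vertices. Starting from $\xi$, push one unit around each cycle in any subfamily. This preserves the net flow at every vertex and leaves the flow on each edge between its values under $\xi$ and $\eta$. The result is therefore legitimate.

Let $\zeta$ be the result for the cycles that contain an arc from $t$ to a school in $d$. A cycle leaves $t$ at most once, so none of these raises type-$t$ enrollment in $d'$. Hence $\zeta_{d'}^t\le\xi_{d'}^t=\hat p_{d'}^t$. The other cycles lead from $\zeta$ to $\eta$, and none of them raises type-$t$ enrollment in $d$. Hence $\zeta_d^t\ge\eta_d^t=\hat q_d^t$. Since $\zeta$ is legitimate, both inequalities are equalities.

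\smallskip
Together, the three parts show that the largest value of $\xi_d^t(X)/k_d-\xi_{d'}^t(X)/k_{d'}$ over SPDA outcomes $X$ is $\hat q_d^t/k_d-\hat p_{d'}^t/k_{d'}$. Each district $d$ enrolls exactly $k_d$ students, so this is the largest amount by which the share of type $t$ in $d$ can exceed its share in $d'$. The theorem follows.
\end{proof}

\end{document}
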